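% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification 1200
\NoBlackBoxes

\def\C{\Bbb C}
\def\Z{\Bbb Z}
\def\Q{\Bbb Q}
\def\F{\Bbb F}
\def\CP{\Bbb{CP}}
\def\eps{\varepsilon}
\def\Spinc{\operatorname{Spin}^c}
\def\Supp{\operatorname{Supp}}
\def\Tors{\operatorname{Tors}}
\def\sign{\operatorname{sign}}
\def\rk{\operatorname{rk}}
\def\HFK{\widehat{HFK}}
\def\HFa{\widehat{HF}}

\topmatter
\title Slice knots that are not $\C$-boundaries \endtitle

\abstract
Following Boileau and Rudolph, one says that a link is a {\it $\C$-boundary} if
an algebraic curve in $\C^2$ cuts it on the boundary of a smoothly embedded
$4$-ball. We prove that this property is not invariant under concordance.
One of the two mirror forms of the ribbon knot $8_{20}$ is not a $\C$-boundary,
and every concordance class of links contains infinitely many links which are
not $\C$-boundaries.

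We also settle the two cases left open in the classification of strong
$\C$-boundaries with at most 6 crossings.
\endabstract
\endtopmatter

\document

\head \S1. Introduction \endhead

Consider an algebraic curve $A\subset\C^2$ and a smoothly embedded $4$-ball
$B\subset\C^2$, not necessarily pseudoconvex, whose boundary is transverse to $A$.
The link $L=A\cap\partial B$, oriented as the boundary of $A\cap B$, is called a
{\it $\C$-boundary} [3]. It is a {\it strong} one if $A\setminus B$ can be chosen
connected [10]. Does being a $\C$-boundary depend only on the concordance class
of $L$? In particular, is every slice knot a $\C$-boundary?
(Links are oriented and non-empty, and concordance is smooth. We write $L^*$ for
the mirror image of $L$ and $-L$ for its reverse.)

Quasipositive links are $\C$-boundaries by Rudolph's theorem [21]. Boileau and
Rudolph [3] deduced from the Kronheimer--Mrowka theorem [9] that some concordance
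classes contain no $\C$-boundary. Kruzhilin and Orevkov [10] found
non-quasipositive $\C$-boundaries and classified the (strong) $\C$-boundaries with
at most 5 crossings. Orevkov [15] extended the classification to 6 crossings,
except that for two links it remained unknown whether they are strong.
He also realized 10 of the 15 slice knots with at most 9 crossings.
The knots excluded in these classifications are excluded by means of slice Euler
characteristics. These are concordance invariants, so they say nothing about
slice knots.

Here we answer both questions in the negative. For $k\in\Z$, let $K_k$ be the
pretzel knot $P(3,-3,2k)$, with the convention that the crossings of the third
column are negative when $k>0$. A saddle move in this column gives the
two-component unlink, so $K_k$ is ribbon. We have $K_{-k}=K_k^*$. The knot $K_1$
is $8_{20}$, in the form of the closure of
$\sigma_1^3\sigma_2^{-1}\sigma_1^{-3}\sigma_2^{-1}$.

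\proclaim{ Theorem 1.1 } The ribbon knot $K_k$ is a $\C$-boundary if and only if
$k\le0$.
\endproclaim

\proclaim{ Theorem 1.2 } For every link $L$ there is a number $m_0$ such that
$L\#K_{k_1}\#\dots\#K_{k_m}$ is not a $\C$-boundary whenever $m\ge m_0$ and all
$k_i\ge1$. Hence every concordance class of links contains infinitely many links
which are not $\C$-boundaries.
\endproclaim

Passing to the mirror image does not restore a positive answer.

\proclaim{ Theorem 1.3 } Neither the ribbon knot $K_1\#K_{-2}$ nor its mirror
image is a $\C$-boundary. Every knot is concordant to a knot with the same property.
\endproclaim

Our last result completes the tables in [15]. Its second half also decides the
question left open in [10, \S4].

\proclaim{ Theorem 1.4 } The links $3_1\sqcup3_1^*$ and {\rm L6n1(0,0)${}^*$}
are not strong $\C$-boundaries.
\endproclaim

The idea behind Theorems 1.1--1.3 is as follows. A realization of $L$ splits a
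cyclic covering of $\CP^2$, which is a K\"ahler surface, along a cyclic branched
covering of $L$. If both parts have $b^+>0$, the latter must have non-zero reduced
Floer homology. This argument goes back to Ozsv\'ath and Szab\'o [18], and
Boileau, Boyer and Gordon [2] applied its $L$-space version to quasipositive links.
We combine it with the known fact that a slice knot may have non-zero
Tristram--Levine signature at a root of its Alexander polynomial (see e.g.~[4]).
For $K_k$ this happens at $e^{\pi i/3}$, so we use sixfold coverings. They are not
rational homology spheres, and the main work is to compute their Floer homology in
the one $\Spinc$ structure that matters. We do not obtain a criterion for an
arbitrary link to be a $\C$-boundary.

\smallskip
\subhead Plan of the paper \endsubhead
In \S2 we derive the restriction on $\C$-boundaries. In \S3 we describe the
sixfold covering of $K_k$, and in \S4 we compute its Floer homology.
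Theorems 1.1--1.3 are proven in \S5. Theorem 1.4 is proven in \S6, which uses
only Lemma 2.1 from the preceding sections.

%====================================================

\head \S2. A restriction coming from cyclic coverings \endhead

\proclaim{ Lemma 2.1 } Let $L$ be a $\C$-boundary. There are a ball
$B\subset\C^2$ and a smooth surface $F\subset B$ with $\partial F=L$ such that,
for every large $d$, some smooth projective curve $A_d$ of degree $d$ meets $B$ in
a surface isotopic to $F$. If $L$ is strong, then $A_d\setminus B$ can be chosen
connected.
\endproclaim

\demo{ Proof } Perturb a reduced equation of $A$ to make the curve smooth. Then
perturb it again generically among polynomials of degree $d$. The second
perturbation changes $A\cap B$ by an isotopy. In the strong case, all components
of $L$ remain adjacent to one component of the exterior part of the curve, since
Milnor fibers of plane curve singularities are connected. There are no other
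components, because $A_d$ is connected.
\qed\enddemo

Let $\Sigma_n(L)$ and $\Sigma_n(B,F)$ denote the $n$-fold cyclic branched
coverings determined by the orientations. For a compact oriented $4$-manifold $W$,
let $w(W)$ be the class, in the Witt group of $\Q$, of the non-degenerate part of
its intersection form.

\proclaim{ Lemma 2.2 } The class $w(\Sigma_n(B,F))$ depends only on $n$ and
$L=\partial F$. In particular, so does the signature.
\endproclaim

We denote this class by $w_n(L)$.

\demo{ Proof } Two such coverings glue to a cyclic covering of $S^4$ branched
along a closed oriented surface. It has signature $0$ by the $G$-signature theorem.
Its form is unimodular, hence Witt trivial over $\Q$. It remains to apply Novikov
additivity, which holds in the Witt group.
\qed\enddemo

We use Heegaard Floer homology over $\F=\Z/2$, with the gradings of [16] and the
cobordism maps and four-manifold invariants $\Phi_{X,\frak s}$ of [19].
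Recall that $HF^+_{red}$ is the cokernel of $HF^\infty\to HF^+$.

\proclaim{ Theorem 2.3 } {\rm([18, Thm.~1.1]).}
Let $(X,\omega)$ be a closed symplectic $4$-manifold with $b^+(X)>1$ and canonical
$\Spinc$ structure $\frak k$. Then $\Phi_{X,\frak k}=1$. Moreover,
$\Phi_{X,\frak s}=0$ for every $\frak s\ne\frak k$ with
$c_1(\frak s)\cdot[\omega]=c_1(\frak k)\cdot[\omega]$.
\endproclaim

\proclaim{ Theorem 2.4 } Let $L$ be a $\C$-boundary and let $F$ be as in Lemma 2.1.
Set $W=\Sigma_n(B,F)$ and $Y=\Sigma_n(L)$, and suppose that $b^+(W)>0$.
Then $Y$ has a $\Spinc$ structure $\frak t$, invariant under the deck group and with
$c_1(\frak t)=0$, for which there exist
\roster
\item"(a)" a direct summand $R$ of $H_1(Y)/\Tors$ with
$\rk R\ge\sign W+1-\chi(W)$;
\item"(b)" a linear function $\varphi:HF^+(Y,\frak t)\to\F$ which vanishes on the
image of $HF^\infty$ and on $R\cdot HF^+(Y,\frak t)$;
\item"(c)" an element $x$ with $\varphi(x)=1$ and
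$\deg x=-1-\frac12(\chi(W)-1)-\frac34\sign W$.
\endroster
\endproclaim

\demo{ Proof } Let $d=ne$ with $e$ large, and let $\pi:X\to\CP^2$ be the $n$-fold
cyclic covering branched along $A_d$. Since
$\pi_*\Cal O_X=\bigoplus_{i=0}^{n-1}\Cal O(-ie)$, we have $b_1(X)=0$, and
$b^+(X)\to\infty$ as $e\to\infty$. Write $X=W\cup_YW'$. We may thus assume that
$b^+(W')>0$.

The bundle $\pi^*\Cal O(1)$ is ample and is trivial over $W$, and the canonical
bundle is a power of it. Choose a K\"ahler form $\omega$ in its class. Then
$[\omega]$ and $c_1(\frak k)$ vanish on $W$. Put $\frak t=\frak k|_Y$. It is
invariant because the deck transformations are holomorphic.

By the Mayer--Vietoris sequence, the map
$H_1(Y;\Q)\to H_1(W;\Q)\oplus H_1(W';\Q)$ is onto. Hence the kernel $R$ of
$H_1(Y)/\Tors\to H_1(W')/\Tors$ has rank at least $b_1(W)$. Also
$b_3(W)=b_1(W,Y)=0$. Therefore $\rk R\ge b_2(W)+1-\chi(W)$, which gives (a).

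Remove a ball from $W'$. Let $\varphi$ be the map induced by the resulting
cobordism with the structure $\frak k$, followed by the projection of $HF^+(S^3)$
to its degree $0$ part. Since $b^+(W')>0$, this cobordism induces zero on
$HF^\infty$ [19, \S8]. The action of $H_1(Y)$ on the cobordism map factors through
$H_1(W')/\Tors$. This gives (b).

Let $\nu\subset W$ be a tubular neighbourhood of a connected surface with positive
self-intersection. Then $\partial\nu$ is an admissible cut of $X$ [19, \S8].
Apply the cobordism map of punctured $\nu$ to the generator of $HF^-(S^3)$, which
has degree $-2$. Lift the result to $HF^+(\partial\nu)$ through the connecting
homomorphism, which raises the degree by $1$. Then apply the map of
$W\setminus\nu$. Use the structure $\frak k$ throughout, and call the result $x$.
The degree formula for cobordism maps shows that $\deg x$ is as in (c).

By the composition law, $\varphi(x)=\sum\Phi_{X,\frak s}$, where $\frak s-\frak k$
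runs over the classes dual to surfaces in $Y$. The form $\omega$ integrates to zero
on these surfaces. Hence $\varphi(x)=1$ by Theorem 2.3.
\qed\enddemo

\proclaim{ Corollary 2.5 } Let $L$ be a $\C$-boundary. Suppose that
$HF^+_{red}(\Sigma_n(L),\frak t)=0$ for all invariant $\frak t$ with
$c_1(\frak t)=0$. Then $w_n(L)$ is zero or is represented by a negative definite form.
\endproclaim

%====================================================

\head \S3. The sixfold covering of $K_k$ \endhead

Place the three columns of the diagram of $K_0=3_1\#3_1^*$ around a circle.
Then $K_0$ is symmetric in a sphere which passes between the first two columns and
between the two strands of the third one. Let $\eta$ be the symmetric circle
surrounding the third column. The knot $K_k$ is obtained from $K_0$ by
$(-1/k)$-surgery on $\eta$.

Let $Q$ be the ball bounded by the symmetry sphere that contains the first column.
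Then $J=K_0\cap Q$ is an arc tied in a trefoil. Removing from $Q$ a neighbourhood
of the unknotted arc $\eta\cap Q$ gives a solid torus $V$. Half of the disk spanned
by $\eta$ is a meridian disk $D$ of $V$, and it meets $J$ once. Let
$\beta\subset\partial V$ be a meridian of $\eta$. It crosses $\partial D$ once.

Cut $V$ along $D$. We get a ball in which $J$ becomes the rational tangle formed by
the first column. The curve $\beta$ becomes the arc joining the two ends of this
tangle that face the third column. These ends belong to different strands. The
strands are separated by a disk $\Delta$ whose boundary crosses this arc three
times, with alternating signs. Thus $V$ cut along $\Delta$ is a ball in which $J$
is unknotted.

It follows that the sixfold covering $H$ of $V$ branched along $J$ is a handlebody.
The lifts $\Delta_j$, $j\in\Z/6$, of $\Delta$ form a complete system of meridian
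disks. Since $\beta$ bounds a disk in $Q\setminus J$, it lifts to six curves
$\beta_i$. The three points of $\beta\cap\Delta$, counted with their signs and
levels in the infinite cyclic covering, give the Alexander polynomial $1-t+t^2$ of
the trefoil. So, with suitable numbering and orientations, {\sl $\beta_i$ crosses
$\Delta_i,\Delta_{i+1},\Delta_{i+2}$ once each, with signs $+,-,+$, and misses the
other disks.} Define $P:\Z^6\to\Z^6$ by
$$
   (Pa)_j=a_j-a_{j-1}+a_{j-2}.
$$
Its cokernel is $\Z[t]/(1-t+t^2)\cong\Z^2$, and its kernel has the basis
$$
   u'=(1,1,0,-1,-1,0),\qquad u''=(1,0,-1,-1,0,1).
$$
We also use $u=u'-u''=(0,1,1,0,-1,-1)$.

The exterior of $\beta$ in the double $\partial(V\times[0,1])$ of $V$ is the
exterior of $\eta$ in $S^3$. The longitude $\lambda$ of $\beta$ given by
$\partial V$ is the meridian of $\eta$, and the meridian $\mu$ of $\beta$ is the
longitude of $\eta$. By a slam dunk, $(-1/k)$-surgery on $\eta$ is surgery on
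$\beta$ with framing $\lambda+k\mu$. The corresponding $2$-handle cancels the
$1$-handle of $V\times[0,1]$. We obtain a $4$-ball in which $J\times[0,1]$ is a
slice disk of $K_k$.

The sixfold covering $W_k$ of this ball branched along this disk is therefore
$H\times[0,1]$ with six $2$-handles. They are attached along the $\beta_i$ with
framings $\gamma_i=\lambda_i+k\mu_i$. Put $Y_k=\partial W_k=\Sigma_6(K_k)$.
Let $W^{(1)}\supset W^{(2)}$ be obtained from $W_k$ by omitting, respectively, the
first $2$-handle and the first two $2$-handles. From now on $k\ge1$.

\proclaim{ Lemma 3.1 } {\rm(a)} The intersection form of $W_k$ has matrix
$\left(\smallmatrix 4k&2k\\2k&4k\endsmallmatrix\right)$, and $W_k$ is spin.

{\rm(b)} The $\Spinc$ structure $\frak s_k$ on $Y_k$ induced by a spin structure
of $W_k$ is the only one invariant under the deck group.

{\rm(c)} We have $H_2(W^{(1)})=\Z u$ and $W^{(2)}\cong\natural^2(S^1\times B^3)$.
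\endproclaim

\demo{ Proof } (a) We have $H_2(W_k)=\ker P$. The form vanishes for $k=0$, since
$W_0$ is the product of a $3$-manifold and an interval. Hence it is $k$ times the
standard scalar product. It is even, and $H_1(W_k)\cong\Z^2$ is free, so $W_k$ is spin.

(b) The group $H^2(W_k)$ is free. Hence $W_k$ has only one $\Spinc$ structure with
$c_1=0$, and this structure is invariant. For a knot, $t-1$ is invertible on the
first homology of any cyclic branched covering. So $Y_k$ has no other invariant
structure.

(c) The first claim is clear. Among $\beta_3,\dots,\beta_6$, only $\beta_3$ meets
$\Delta_3$, so these two handles can be erased. Then the same applies to the
indices $4$, $5$, $6$ in turn.
\qed\enddemo

Let $E$ be the exterior of $\beta_1\cup\dots\cup\beta_6$ in the double of $H$.

\proclaim{ Lemma 3.2 } The manifold $E$ contains the following properly embedded
oriented surfaces without closed components:
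\roster
\item"(a)" for each $j$, a three-holed sphere $S_j$ with boundary slopes
$\mu_j,\mu_{j-1},\mu_{j-2}$;
\item"(b)" a six-holed sphere $S$ with boundary slopes $\mu_1,\dots,\mu_6$;
\item"(c)" for each $z\in\{u,u',u''\}$, a surface $T_z$ with $\chi(T_z)\ge-4$,
bounded by the four curves $z_i\lambda_i$ with $z_i\ne0$.
\endroster
For $v=\sum(a_i\gamma_i+b_i\mu_i)\in H_1(E)$ we have
$$
  v\cdot S_j=(Pa)_j,\qquad v\cdot S=\sum a_i,\qquad
  v\cdot T_z=\sum z_i(ka_i+b_i).                                  \eqno(1)
$$
\endproclaim

\demo{ Proof } The surface $S_j$ comes from the double of $\Delta_j$. The preimage
of $D$ in $H$ is a disk which meets each $\beta_i$ once, and $S$ comes from its double.

Each $\Delta_j$ meets the curves $z_i\beta_i$, $z_i\ne0$, in exactly two points,
and these have opposite signs. Join them by a band in $H$ along $\Delta_j$.
After the six band moves, the curves lie on the boundary of the ball obtained by
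cutting $H$ along the $\Delta_j$. They bound $p\ge1$ disjoint disks in this ball.
The bands and the disks form $T_z$, so $\chi(T_z)=p-6$. This number is even, as
$T_z$ has four boundary circles. Hence $\chi(T_z)\ge-4$.

The $\lambda_i$ can be pushed into the other copy of $H$, so
$\lambda_i\cdot T_z=0$. The remaining intersection numbers are read off from
the construction.
\qed\enddemo

Capped off in $W_k$, the surfaces $T_z$ have genus at most $1$ and
self-intersection $4k$. So the adjunction inequality already shows that
$A\cap B$ cannot be the above slice disk. Floer homology is needed to exclude
all other surfaces.

%====================================================

\head \S4. Floer homology of the covering \endhead

Let $N$ be a compact connected oriented $3$-manifold bounded by tori. Choose a
slope $\alpha_i$ on each torus, and put on it two opposite sutures of this slope.
The sutured Floer homology $SFH(N)$ of [7] splits according to relative $\Spinc$
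structures $\xi$, which form a torsor over $H_1(N)$. Let $c(\xi)\in H_1(N)$ be dual
to the relative Chern class of $\xi$, taken with respect to the trivialization
tangent to the sutures. Then $c(\xi+y)=c(\xi)+2y$.

Write $SFH(N;v)$ for the sum of the groups with $c(\xi)=v$. Let $\Supp N$ be the
finite set of $v$ for which this sum is non-zero. For a knot exterior with
meridional sutures, $SFH$ is $\HFK$, and $c$ corresponds to twice the symmetric
Alexander grading. We need three standard facts.

\smallskip\noindent
{\bf(A) Adjunction inequality} [8, Thm.~4.1]. Let $T\subset N$ be a properly
embedded oriented surface without closed components. Suppose that its intersection
$\partial_iT$ with the $i$-th torus is empty or is one essential circle. Then
$$
  |v\cdot T|\le-\chi(T)+\sum|\partial_iT\cdot\alpha_i|
  \qquad\text{for all } v\in\Supp N.
$$

\noindent
{\bf(B) Bypass triangles} (due to Honda; see [5], and [11] for the $\Spinc$
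refinement). Let $\alpha,\delta$ be a basis of the homology of one boundary torus.
Indicate the slope of the sutures on this torus by a subscript. For each $v$ and
each $\eps=\pm1$ there is an exact triangle with the terms
$$
  SFH(N_\alpha;v),\qquad SFH(N_{\alpha+\delta};v+\eps\delta),\qquad
  SFH(N_\delta;v+\eps(\alpha+\delta)).
$$
The shifts are the relative Euler classes of the basic slices [6].
Apply this to $(v,+1)$ and to $(v+2\delta,-1)$. The two middle terms coincide, so
$$
  v\in\Supp N_\alpha,\ \ v+2\delta\notin\Supp N_\alpha\ \Longrightarrow\
  v+\delta\pm\alpha\in\Supp N_\delta\ \text{ for some sign}.        \eqno(2)
$$

\noindent
{\bf(C) Filling.} Let $N'$ be the Dehn filling of one torus along the slope
$\alpha$ of its sutures, and let $\delta$ be a dual slope. The two orientations of
the core give two equivariant surjections $G_\delta$, $G_{-\delta}$ onto the
$\Spinc$ structures of $N'$ (cf.~[20, \S2]). Their fibers are the $\alpha$-orbits, and
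$$
  G_\delta(\xi)=G_{-\delta}(\xi)+\delta,\qquad
  c(G_{\pm\delta}(\xi))=c(\xi)\pm\delta.
$$
Suppose that $\partial N'\ne\varnothing$ and that $\alpha$ has infinite order in
$H_1(N)$. If $SFH(N',\xi')\ne0$, then each of the two fibers over $\xi'$ contains a
structure $\xi$ with $SFH(N,\xi)\ne0$. Indeed, forget one of the two base points of
this torus in a Heegaard diagram for $N$. The resulting complex computes
$SFH(N')\otimes\F^2$. It is filtered by $\xi$, because $\alpha$ has infinite order,
and the associated graded complex computes $SFH(N)$.

\proclaim{ Lemma 4.1 } Let $\delta_i$ be dual to the slope $\alpha_i$ of the
sutures. Suppose that a spin structure on $N$ extends over the filling along each
$\alpha_i$ and over the filling along each $\delta_i$. Let $\frak t$ be the induced
$\Spinc$ structure on the closed manifold $Y$ obtained by filling along all the
$\alpha_i$. Then there is $\xi$ with $c(\xi)=\sum\delta_i$ which the composition of
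the $G_{-\delta_i}$ takes to $\frak t$.
\endproclaim

\demo{ Proof } Represent the spin structure by a trivialization $(e_1,e_2,e_3)$ of
$TY$. Near the $i$-th core, let $e_1$ be tangent to the core in the direction that
defines $G_{-\delta_i}$, and let $e_2$ make one turn relative to the framing
$\delta_i$. This is possible since the spin structure extends over the filling
along $\delta_i$.

The field $e_1$ defines a structure $\xi$ lying over $\frak t$, and $e_2$
trivializes $\xi$ away from a collar of $\partial N$. Hence
$c(\xi)=\sum(p\delta_i+q\alpha_i)$, where the $\alpha_i$ are oriented as meridians
of the cores and $p$, $q$ are universal integers. For the core of
$S^1\times S^2$, the equality $c_1(\frak t)=0$ gives $p=1$. For the unknot in
$S^3$, the integrality of the Alexander grading shows that $q$ is even.
Now subtract $\frac q2\sum\alpha_i$ from $\xi$.
\qed\enddemo

We also need the surgery formula of [20, Thm.~6.1]; see [23] for arbitrary closed
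$3$-manifolds and for the absolute gradings. Let $r\subset Y'$ be a rationally
null-homologous knot with meridian $\mu$. Let $\gamma$ be a {\it positive} framing,
that is, a positive multiple of $\mu$ in the rational homology of the exterior.
Let $Z$ be the trace of the surgery, and let $Y$ be its result.

Suppose that a relative structure $\xi_0$ satisfies $c(\xi_0)=\gamma$, and put
$\xi_n=\xi_0+n\gamma$. Then $G_{-\gamma}(\xi_0)$ has a unique extension $\frak z$
to $Z$ with torsion first Chern class. In this situation the formula reads as follows.

\proclaim{ Theorem 4.2 } The graded $\F[U]$-module $HF^+(Y,\frak z|_Y)$ is the
homology of the mapping cone of
$$
  \bigoplus_{n\in\Z}A_n\to\bigoplus_{n\in\Z}B_n,\qquad
  A_n\ni x\mapsto v_n(x)+h_n(x)\in B_n\oplus B_{n+1}.
$$
Here $B_n=CF^+(Y',G_{-\gamma}(\xi_n))$, and the grading of $B_0$ is shifted by the
degree $-5/4$ of $(Z,\frak z)$. The complex $A_n$ is the usual quotient of
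$CFK^\infty(\xi_n)$. The map $v_n$ (resp.~$h_n$) is a quasi-isomorphism if
$\HFK(\xi_n+j\mu)$ (resp.~$\HFK(\xi_n-j\mu)$) vanishes for all $j\ge1$.
\endproclaim

The next lemma reduces a Floer computation to a statement about the support of a
single sutured manifold.

\proclaim{ Lemma 4.3 } Let the boundary tori of $N$ be indexed by a set $I$ and have
bases $(\gamma_i,\mu_i)$. Fix $o\in I$ and signs $\eps_i$, with $\eps_o=1$.
Let $Y$ be the filling of $N$ along all the $\gamma_i$. Let $Y'$ be the filling
along $\mu_o$ and the $\gamma_i$, $i\ne o$. Suppose that
\roster
\item"(i)" the core $r\subset Y'$ of the $o$-th filling is rationally
null-homologous, and $\gamma_o$ is a positive framing;
\item"(ii)" each $\mu_i$ has infinite order in $H_1(N)$, and the $\gamma_i$,
$i\ne o$, are linearly independent in $H_1(N;\Q)$;
\item"(iii)" some spin structure on $N$ extends over the filling along each
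$\gamma_i$ and each $\mu_i$;
\item"(iv)" for the sutures of slopes $\mu_i$, the set $\Supp N$ contains no
class $\pm v$ with
$$
  v=\sum_{i\in I}(a_i\gamma_i+2\eps_ij_i\mu_i),\qquad
  a_i\text{ odd},\quad a_o\ge1,\quad j_i\ge1.                       \eqno(3)
$$
\endroster
Then, for the $\Spinc$ structures induced by this spin structure, $HF^+(Y)$ is
isomorphic to $HF^+(Y')$ with all degrees lowered by $1/4$.
\endproclaim

\demo{ Proof } Let $\eps=\pm1$. Give $N$ the sutures $\mu_o$ and $\gamma_i$,
$i\ne o$. Apply Lemma 4.1 with $\delta_o=\gamma_o$ and $\delta_i=\eps\eps_i\mu_i$.
We obtain a structure $\zeta$ with
$c(\zeta)=\gamma_o+\sum_{i\ne o}\delta_i$. Let $\xi_0$ be its image under the maps
$G_{-\delta_i}$, $i\ne o$. Then $c(\xi_0)=\gamma_o$, and $G_{-\gamma_o}(\xi_0)$ is
the given structure on $Y'$. By (i), these two properties determine $\xi_0$, so it
does not depend on $\eps$. By (iii), the trace of the surgery is spin, and the
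structure $\frak z$ is induced by its spin structure.

We claim that $\HFK(\xi_n+\eps j\mu_o)=0$ if $j\ge1$ and $\eps(2n+1)>0$.
Suppose not. By (ii) we can apply (C) to each $i\ne o$ in turn. Hence the support
of $N$ contains a class
$$
  (2n+1)\gamma_o+2\eps j\mu_o+\sum_{i\ne o}(2n_i\gamma_i+\delta_i).
$$
Take $i\ne o$, and add $2\delta_i$ to this class as many times as possible without
leaving the support. By (ii) this process stops, say after $p\ge0$ steps.
Now (2) allows us to change the $i$-th sutures to $\mu_i$. The $i$-th summand then
becomes $(2n_i\pm1)\gamma_i+2(p+1)\delta_i$. After doing so for all $i\ne o$, we get
a class $\eps v$ with $v$ as in (3). This contradicts (iv), and the claim follows.

Thus, in Theorem 4.2, $v_n$ is a quasi-isomorphism for $n\ge0$, and $h_n$ is one
for $n\le-1$. The usual truncation reduces the cone to $A_{-1}\oplus A_0\to B_0$,
where both maps are quasi-isomorphisms. Its homology is that of $B_0$ with degrees
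raised by $1$. The total shift is $1-5/4$.
\qed\enddemo

\proclaim{ Proposition 4.4 } For $k\ge1$, the graded $\F[U]$-module
$HF^+(Y_k,\frak s_k)$ is isomorphic to $HF^+(\#^2S^1\times S^2)$ with all degrees
lowered by $1/2$. In particular, $HF^+_{red}(Y_k,\frak s_k)=0$.
\endproclaim

\demo{ Proof } We apply Lemma 4.3 twice, passing from $Y_k$ to $\partial W^{(1)}$,
and then to $\partial W^{(2)}=\#^2S^1\times S^2$. We use the restrictions of one
spin structure of $W_k$, so (iii) holds in both steps. Condition (i) holds by
Lemma 3.1, since each of the two handles raises the rank of a positive definite
intersection form by one.

\smallskip
{\it Step 1.} Take $N=E$, $o=1$, and $(\eps_1,\dots,\eps_6)=(+,+,-,-,-,+)$.
By (1), each $\mu_i$ meets $T_{u'}$ or $T_{u''}$ non-trivially. If
$\sum a_i\gamma_i=0$, then (1) shows that $a$ lies in $\ker P$ and is orthogonal to
$\ker P$, so $a=0$. This proves (ii).

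Suppose that $\pm v\in\Supp E$ with $v$ as in (3). By (A) and Lemma 3.2,
$$
  |(Pa)_j|\le1,\qquad \Big|\sum a_i\Big|\le4,\qquad
  v\cdot T_{u'}\le8,\qquad v\cdot T_{u''}\le8.
$$
The signs were chosen so that $\eps_iu'_i\ge0$ and $\eps_iu''_i\ge0$ for all $i$.
So the terms $2\eps_ij_i\mu_i$ contribute at least $8$ to each of the last two
products. Since $k\ge1$, we get
$$
  a_1+a_2-a_4-a_5\le0,\qquad a_1-a_3-a_4+a_6\le0.                   \eqno(4)
$$
The sum of these inequalities is
$$
  2(a_1-a_4)+(a_2-a_3)+(a_6-a_5)\le0.                               \eqno(5)
$$
On the other hand, the inequalities $(Pa)_j\le1$ for $j=3,1,4$ give
$$
  a_2-a_3\ge a_1-1\ge0,\qquad a_6-a_5\ge a_1-1\ge0,\qquad
  a_4\le1-(a_2-a_3)\le a_1.
$$
So all three terms in (5) vanish, and both inequalities in (4) are equalities.
Hence $a_1=a_4=1$ and $a_2=a_3=a_5=a_6$. Now $(Pa)_2=2a_2-1$, and $a_2$ is odd,
so $a_2=1$. But then $\sum a_i=6$, a contradiction. This proves (iv).

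\smallskip
{\it Step 2.} Let $N$ be $E$ filled along $\mu_1$ and $\gamma_4$. Take
$I=\{2,3,5,6\}$, $o=2$, and $\eps_i=u_i$. The surface $T_u$ lies in $N$. The surfaces
$S_1,S_2,S_3$ become annuli in $N$ after capping off $\mu_1$. Their intersection
numbers with $\sum_I(a_i\gamma_i+b_i\mu_i)$ are $a_5-a_6$, $a_2+a_6$, and $a_3-a_2$.
Together with $\mu_i\cdot T_u\ne0$, this proves (ii).

Suppose that $\pm v\in\Supp N$ with $v$ as in (3). By (A), these three numbers
vanish. So $a_i=a_2u_i$, and $v\cdot T_u\ge4ka_2+8>8$. This contradicts (A) and
proves (iv).
\qed\enddemo

\proclaim{ Corollary 4.5 } Let $M$ be a closed connected oriented $3$-manifold with
a torsion $\Spinc$ structure $\frak t$, and let $k_1,\dots,k_m\ge1$. Then
$$
  HF^+(M\#Y_{k_1}\#\dots\#Y_{k_m},\,
       \frak t\#\frak s_{k_1}\#\dots\#\frak s_{k_m})
  \cong HF^+(M,\frak t)\otimes\Lambda^*\F^{2m}.
$$
Here $\Lambda^p$ has degree $p-3m/2$, and
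$H_1(Y_{k_1}\#\dots\#Y_{k_m})/\Tors\cong\Z^{2m}$ acts by contraction on the second
factor.
\endproclaim

\demo{ Proof } The two $2$-handles of $W_k\setminus W^{(2)}$, with reversed
orientation, form a negative definite spin cobordism from $Y_k$ to
$\#^2S^1\times S^2$. Its degree is $1/2$. Its handles are attached along rationally
null-homologous knots. Hence it identifies the groups $H_1/\Tors$ of its ends and
induces an isomorphism on $HF^\infty$ [16, Prop.~9.4]. So the map on $HF^+$ is onto.
It is bijective by Proposition 4.4 and a count of dimensions in each degree.

A cobordism induces an isomorphism on $HF^+$ if and only if it does so on $\HFa$.
The map on $\HFa$ is tensored with the identity when a connected summand is added.
Therefore we may replace the summands $Y_{k_i}$ one by one with $\#^2S^1\times S^2$,
compatibly with the action of $H_1/\Tors$. Each replacement raises the degrees by
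$1/2$. For $M\#(\#^{2m}S^1\times S^2)$ the formula is standard [17, \S6], with
$\Lambda^p$ in degree $p-m$.
\qed\enddemo

%====================================================

\head \S5. Links concordant to a given one \endhead

\demo{ Proof of Theorem 1.1 } Let $k\ge1$. By Lemma 3.1, $w_6(K_k)$ has signature
$2$, and $\frak s_k$ is the only invariant $\Spinc$ structure on $Y_k$. So $K_k$ is
not a $\C$-boundary by Proposition 4.4 and Corollary 2.5.

The knot $K_0=3_1\#3_1^*$ is a $\C$-boundary by [10, Cor.~2.3]. For $k<0$ we use
Baader's criterion [1]. Suppose that the crossings of a knot diagram can be divided
into single positive crossings and non-interleaved pairs, where each pair consists
of a positive and a negative crossing joining the same two Seifert circles. Then
the knot is quasipositive. In the pretzel diagram of $K_k$, the crossings of the
third column are positive. Those of the first two columns join the same two Seifert
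circles and form three nested pairs. So $K_k$ is quasipositive, and hence a
$\C$-boundary.
\qed\enddemo

\demo{ Proof of Theorem 1.2 } Let $M=\Sigma_6(L)$, and let $s$ be the signature of
$w_6(L)$. Let $d_0$ be the lowest degree occurring in $HF^+(M)$ over the finitely
many torsion $\Spinc$ structures. Put $C=-1-\frac34s-d_0$. We show that any $m\ge1$
with
$$
  s+2m>0\qquad\text{and}\qquad s+2m>b_1(M)+2C                        \eqno(6)
$$
has the required property.

Suppose that $L\#K_{k_1}\#\dots\#K_{k_m}$ is a $\C$-boundary, and use the notation
of Theorem 2.4 with $n=6$. Then $Y=M\#Y_{k_1}\#\dots\#Y_{k_m}$. By Lemmas 2.2 and
3.1, $\sign W=s+2m>0$, so the theorem applies. The structure $\frak t$ is invariant,
so it restricts to $\frak s_{k_i}$ on $Y_{k_i}$. Thus $HF^+(Y,\frak t)$ is given by
Corollary 4.5.

Put $q=(\chi(W)-1)/2$. Then $\deg x=d_0+C-q-3m/2$. Hence $x$ involves only the
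exterior powers $\Lambda^p$ with $p\le C-q$. Since $x\ne0$, we have $q\le C$.
The subgroup $R'=R\cap\Z^{2m}$ is a direct summand of $\Z^{2m}$, and by (6),
$$
  \rk R'\ge s+2m-2q-b_1(M)>2(C-q)\ge C-q.
$$
Extend a basis $y_1,\dots,y_l$ of $R'$ to a basis of $\Z^{2m}$, and let $\theta_i$
be the dual basis of $\F^{2m}$. A monomial $\theta$ of degree $p<l$ misses some
$\theta_i$ with $i\le l$. So it is the contraction of $\theta_i\wedge\theta$ with
$y_i$. Therefore $x\in R\cdot HF^+(Y,\frak t)$. This gives $\varphi(x)=0$, a
contradiction.

All these links are concordant to $L$. They are different for different $m$, since
$b_1(Y)=b_1(M)+2m$.
\qed\enddemo

\demo{ Proof of Theorem 1.3 } The sixfold covering of $K_1\#K_{-2}$ is
$Y_1\#(-Y_2)$. For the invariant structures, the reduced Floer homology of both
summands vanishes by Proposition 4.4 and duality. By the K\"unneth formula [17],
the same is true for the sum, with either orientation.

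By Lemma 3.1, the class $w_6(K_1\#K_{-2})$ is represented by the form
$x^2+3y^2-2z^2-6w^2$. Its signature is zero. It is anisotropic, because reduction
modulo $3$ shows that all coordinates of an integer zero are divisible by $3$.
So neither this class nor its negative is zero or negative definite.
Corollary 2.5 gives the first statement, and also the second one for slice knots.

Let $K$ be non-slice. The concordance classes of $K$ and $-K^*$ cannot both contain
$\C$-boundaries. Indeed, the slice genus is additive on $\C$-boundary knots
[10, Prop.~3.6 and Lemma 3.8]. Complex conjugation shows that reversing the
orientation preserves the class of $\C$-boundaries. So, interchanging $K$ and $K^*$
if necessary, we may assume that no knot concordant to $K^*$ is a $\C$-boundary.
It remains to apply Theorem 1.2 to $K$.
\qed\enddemo

\noindent{\bf Remark 5.1.} In contrast, every doubly slice knot is a $\C$-boundary.
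Such a knot is cut by an equator of $S^4$ on an unknotted $2$-sphere. Removing a
point of this $2$-sphere from one hemisphere gives a pair diffeomorphic to
$(\C^2,\C)$, and the other hemisphere serves as $B$. By Zeeman's theorem [22], this
applies to $K\#(-K^*)$ for every knot $K$.

%====================================================

\head \S6. Links with at most 6 crossings \endhead

Let $\chi_s(L)$ be the maximal Euler characteristic of a smooth oriented surface
in the $4$-ball which has no closed components and is bounded by $L$. For a strong
realization with $A$ smooth, $\chi(A\cap B)=\chi_s(L)$ by [10, Prop.~3.2].
Let $O^j$ be the trivial link with $j\ge0$ components. Corollary 6.2 and
Proposition 6.3 prove Theorem 1.4, and they allow split unknots to be added.

\proclaim{ Proposition 6.1 } If $L_1\sqcup L_2$ is a strong $\C$-boundary, then
$$
  \chi_s(L_1\sqcup L_2)=\chi_s(L_1)+\chi_s(L_2).
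$$
\endproclaim

\demo{ Proof } Take a smooth affine curve $A$ with $A\setminus B$ connected
(Lemma 2.1). Let $\Pi\subset\partial B$ be a sphere separating $L_1$ from $L_2$.
Suppose that a component of $A\cap B$ meets both $L_1$ and $L_2$. Then $A$ contains
a loop which crosses $\partial B$ once at $L_1$ and once at $L_2$. This loop has
linking number $\pm1$ with $\Pi$ in $\C^2$. So $\Pi$ is an embedded sphere with
self-intersection $0$ which is homologically non-trivial in $\C^2\setminus A$.
The adjunction inequality for Stein surfaces [12, 14] excludes such spheres.

Hence $A\cap B$ is a disjoint union of a surface bounded by $L_1$ and a surface
bounded by $L_2$. This gives the inequality ``$\le$''. The opposite one is obvious.
\qed\enddemo

\proclaim{ Corollary 6.2 } If $K$ is a non-slice knot, then
$K\sqcup(-K^*)\sqcup O^j$ is not a strong $\C$-boundary.
\endproclaim

\demo{ Proof } This link bounds an annulus and $j$ disks, so $\chi_s\ge j$.
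However, $\chi_s(K)\le-1$ and $\chi_s((-K^*)\sqcup O^j)\le j-1$.
\qed\enddemo

The link L6n1(0,0)${}^*$ is the link $L_f$ of [10, \S4]. It is cut on the unit
sphere by three complex lines through the origin, one of which is taken with the
opposite orientation.

\proclaim{ Proposition 6.3 } The link $L_f\sqcup O^j$ is not a strong $\C$-boundary.
\endproclaim

\demo{ Proof } Suppose that it is. Let $A$ be a smooth projective curve of degree
$d$ as in Lemma 2.1. The linking numbers of $L_f$ are non-zero, so $A\cap B$ is not
a union of disks. Hence $\chi(A\cap B)\le j+1$.

Identify $B$ with the unit ball so that $L_f$ is in the position just described,
and blow up the origin. The proper transforms of the three lines are disjoint disks.
Their total intersection number with the exceptional sphere $e$ is $1+1-1=1$.
Replace $A\cap B$ by these disks and by $j$ disks bounded by $O^j$. We obtain a
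connected surface in $\CP^2\#\overline{\CP}{}^2$ of class $d[\CP^1]-[e]$, with Euler
characteristic at least $\chi(A)+2$.

The same class is represented by the proper transform of $A$ under the blow-up of
one of its points. This is a smooth complex curve diffeomorphic to $A$, with
self-intersection $d^2-1\ge0$. By the generalized Thom conjecture [13], it has
minimal genus in its class. This is a contradiction.
\qed\enddemo

%====================================================

\Refs

\ref\no1\by S.~Baader
\paper Slice and Gordian numbers of track knots
\jour Osaka J. Math. \vol 42 \yr 2005 \pages 257--271 \endref

\ref\no2\by M.~Boileau, S.~Boyer, C.~McA.~Gordon
\paper Branched covers of quasi-positive links and L-spaces
\jour J. Topol. \vol 12 \yr 2019 \pages 536--576 \endref

\ref\no3\by M.~Boileau, L.~Rudolph
\paper N\oe uds non concordants \`a un $\C$-bord
\jour Vietnam J. Math. \vol 23 \yr 1995 \pages 13--28 \endref

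\ref\no4\by J.~C.~Cha, C.~Livingston
\paper Knot signature functions are independent
\jour Proc. Amer. Math. Soc. \vol 132 \yr 2004 \pages 2809--2816 \endref

\ref\no5\by J.~Etnyre, D.~S.~Vela-Vick, R.~Zarev
\paper Sutured Floer homology and invariants of Legendrian and transverse knots
\jour Geom. Topol. \vol 21 \yr 2017 \pages 1469--1582 \endref

\ref\no6\by K.~Honda
\paper On the classification of tight contact structures I
\jour Geom. Topol. \vol 4 \yr 2000 \pages 309--368 \endref

\ref\no7\by A.~Juh\'asz
\paper Holomorphic discs and sutured manifolds
\jour Algebr. Geom. Topol. \vol 6 \yr 2006 \pages 1429--1457 \endref

\ref\no8\by A.~Juh\'asz
\paper The sutured Floer homology polytope and taut depth-one foliations
\jour Geom. Topol. \vol 14 \yr 2010 \pages 1303--1354 \endref

\ref\no9\by P.~Kronheimer, T.~Mrowka
\paper The genus of embedded surfaces in the projective plane
\jour Math. Res. Letters \vol 1 \yr 1994 \pages 797--808 \endref

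\ref\no10\by N.~G.~Kruzhilin, S.~Yu.~Orevkov
\paper Plane algebraic curves in fancy balls
\jour arXiv:2007.00098 \endref

\ref\no11\by Z.~Li, F.~Ye
\paper An enhanced Euler characteristic of sutured instanton homology
\jour arXiv:2107.10490 \endref

\ref\no12\by P.~Lisca, G.~Mati\'c
\paper Tight contact structures and Seiberg--Witten invariants
\jour Invent. Math. \vol 129 \yr 1997 \pages 509--525 \endref

\ref\no13\by J.~Morgan, Z.~Szab\'o, C.~Taubes
\paper A product formula for the Seiberg--Witten invariants and the generalized
Thom conjecture
\jour J. Differential Geom. \vol 44 \yr 1996 \pages 706--788 \endref

\ref\no14\by S.~Yu.~Nemirovski
\paper Complex analysis and differential topology on complex surfaces
\jour Russian Math. Surveys \vol 54:4 \yr 1999 \pages 729--752 \endref

\ref\no15\by S.~Yu.~Orevkov
\paper $\C$-boundary links up to six crossings
\jour arXiv:2306.07438 \endref

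\ref\no16\by P.~Ozsv\'ath, Z.~Szab\'o
\paper Absolutely graded Floer homologies and intersection forms for
four-manifolds with boundary
\jour Adv. Math. \vol 173 \yr 2003 \pages 179--261 \endref

\ref\no17\by P.~Ozsv\'ath, Z.~Szab\'o
\paper Holomorphic disks and three-manifold invariants: properties and applications
\jour Ann. of Math. \vol 159 \yr 2004 \pages 1159--1245 \endref

\ref\no18\by P.~Ozsv\'ath, Z.~Szab\'o
\paper Holomorphic triangle invariants and the topology of symplectic four-manifolds
\jour Duke Math. J. \vol 121 \yr 2004 \pages 1--34 \endref

\ref\no19\by P.~Ozsv\'ath, Z.~Szab\'o
\paper Holomorphic triangles and invariants for smooth four-manifolds
\jour Adv. Math. \vol 202 \yr 2006 \pages 326--400 \endref

\ref\no20\by P.~Ozsv\'ath, Z.~Szab\'o
\paper Knot Floer homology and rational surgeries
\jour Algebr. Geom. Topol. \vol 11 \yr 2011 \pages 1--68 \endref

\ref\no21\by L.~Rudolph
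\paper Algebraic functions and closed braids
\jour Topology \vol 22 \yr 1983 \pages 191--201 \endref

\ref\no22\by E.~C.~Zeeman
\paper Twisting spun knots
\jour Trans. Amer. Math. Soc. \vol 115 \yr 1965 \pages 471--495 \endref

\ref\no23\by I.~Zemke
\paper A general Heegaard Floer surgery formula
\jour arXiv:2308.15658 \endref

\endRefs
\enddocument
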